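\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\al}{\pmb{\alpha}}
\newcommand{\bz}{\pmb{z}}
\newcommand{\bw}{\pmb{w}}
\newcommand{\bv}{\pmb{v}}
\newcommand{\bu}{\pmb{u}}
\newcommand{\ba}{\pmb{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{On patterns of best approximations to three real numbers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Marnat and Moshchevitin bounded from below the ratio of the ordinary and uniform Diophantine exponents of a vector in $\R^3$ in terms of the patterns formed by its best approximations, and showed that their bound is sharp. We give short self-contained proofs of both statements. The bound comes from iterating one affine map, and the extremal vectors come from an explicit three-term recurrence.

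{\bf AMS Subject Classification:} 11J13

{\bf Keywords:} best approximations, Diophantine exponents, multidimensional continued fractions.

\section{Exponents of simultaneous approximation}

Let $\al=(\alpha_1,\alpha_2,\alpha_3)\in\R^3$. For $\bz=(q,\ba)\in\R\times\R^3$ put
$$
q(\bz)=q,\qquad \xi(\bz)=|q\al-\ba|,
$$
where $|\cdot|$ is the Euclidean norm, and let
$$
\psi(Q)=\min\{\xi(\bz):\ \bz\in\Z^4,\ 1\le q(\bz)\le Q\}.
$$
The \emph{ordinary} and \emph{uniform exponents} of $\al$ are
$$
\omega=\omega(\al)=\limsup_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q},\qquad
\hat\omega=\hat\omega(\al)=\liminf_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q}.
$$
We call $\al$ \emph{totally irrational} if $1,\alpha_1,\alpha_2,\alpha_3$ are linearly independent over $\Q$. Such a vector has $\frac13\le\hat\omega\le1$.

Lower bounds for $\omega/\hat\omega$ go back to Jarn\'{\i}k \cite{J}. For totally irrational $\al\in\R^3$ with $\hat\omega<1$, Moshchevitin \cite{M} showed that $\omega/\hat\omega$ is at least the positive root of
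\begin{equation}\label{old}
(1-\hat\omega)g^2-\hat\omega g-\hat\omega=0,
\end{equation}
and a construction of Roy \cite{R1} shows that this cannot be improved. The sharp bound in every dimension is due to Marnat and Moshchevitin \cite{MM1}, with a second proof by Nguyen, Po\"els and Roy \cite{NPR}. In \cite{MM}, Marnat and Moshchevitin refined the three-dimensional bound by recording how long the best approximations stay in one hyperplane. This refinement is our subject.

\section{Best approximation vectors and their patterns}

Let $\al$ be totally irrational. Its \emph{best approximation vectors} $\bz_\nu=(q_\nu,\ba_\nu)$ are the integer vectors at which the minima $\psi(Q)$ are attained, numbered so that $q_1<q_2<\cdots$. The remainders $\xi_\nu=\xi(\bz_\nu)$ strictly decrease, and $\psi(Q)=\xi_\nu$ for $q_\nu\le Q<q_{\nu+1}$. So if $\omega<\infty$, then
\begin{equation}\label{exp}
q_\nu^{-\omega-o(1)}\le\xi_\nu\le q_{\nu+1}^{-\hat\omega+o(1)},
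\qquad\text{and hence}\qquad
q_{\nu+1}\le q_\nu^{\,\omega/\hat\omega+o(1)}.
\end{equation}

The vectors $\bz_\nu$ and $\bz_{\nu+1}$ are not proportional, because $q_{\nu+1}>q_\nu$ and $\xi_{\nu+1}<\xi_\nu$. They span a plane $L_\nu$. We call $\nu$ a \emph{turn} if $L_{\nu-1}\ne L_\nu$, that is, if
$$
G_\nu=\langle\bz_{\nu-1},\bz_\nu,\bz_{\nu+1}\rangle_\R=L_{\nu-1}+L_\nu
$$
is a hyperplane in $\R^4$. Following \cite{MM}, we give a pair of consecutive turns $\nu<l$ the \emph{pattern} $A$ if $G_\nu=G_l$, and the \emph{pattern} $B$ otherwise. For such a pair $L_\nu=L_{l-1}$, and therefore
\begin{equation}\label{exit}
\bz_{l-1},\bz_l\in G_\nu,\qquad\text{and the pattern is $B$ exactly when }\ \bz_{l+1}\notin G_\nu .
\end{equation}
The patterns, read in order, form a word $\mathfrak W(\al)$. It has infinitely many letters $B$. Otherwise one rational hyperplane would contain $\bz_\nu$ for all large $\nu$, and so it would contain $(1,\al)=\lim\bz_\nu/q_\nu$.

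The only geometric tool we need is the following standard estimate.

\begin{lemma}\label{wedge}
Let $\al\in\R^3$ be arbitrary and $m\in\{3,4\}$. Suppose that $\bv_1,\dots,\bv_m\in\R^4$ satisfy $|q(\bv_i)|\le Q$ and $\xi(\bv_i)\le\eta_i$, where $\eta_m\le\min(\eta_1,\dots,\eta_{m-1},Q)$. Then
$$
|\bv_1\wedge\dots\wedge\bv_m|\ll Q\,\eta_1\cdots\eta_{m-1},
$$
with a constant depending only on $\al$.
\end{lemma}

\begin{proof}
Write $\bv_i=q(\bv_i)(1,\al)+\pmb r_i$, so that $|\pmb r_i|\le\eta_i$, and expand the product. The terms containing $(1,\al)$ twice vanish. Each of the other $m+1$ terms obeys the stated bound.
\end{proof}

\section{Parameters}\label{par}

Fix $\lambda\in(\frac13,1)$ and put
$$
\theta=\frac{1-\lambda}{\lambda}\in(0,2),\qquad S_i=\sum_{n=0}^{i-1}\theta^n .
$$
To a real number $g$ we attach the numbers
\begin{equation}\label{t}
h=1+\theta-\theta g,\qquad t_0=1,\qquad t_{i+1}=\theta t_i-h .
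\end{equation}
Then
\begin{equation}\label{tt}
t_1=\theta g-1,\qquad t_i-t_{i+1}=\theta^i(2-\theta g),\qquad t_i=1-(2-\theta g)S_i .
\end{equation}
For $k\ge0$ define
\begin{equation}\label{R}
R_k(g)=g\,t_{k+1}-t_k=t_1t_k-gh .
\end{equation}
By \eqref{tt},
$$
R_k(g)=\theta S_{k+1}\,g^2-(2S_{k+1}+\theta S_k-1)\,g+(2S_k-1).
$$
For $k\ge1$ this is the polynomial $R_k$ of \cite{MM}, as one sees from $1/\lambda=1+\theta$ and $\theta S_{k-1}=S_k-1$. For $k=0$ and $\lambda=\hat\omega$, the equation $R_k(g)=0$ is \eqref{old}.

\begin{lemma}\label{root}
The polynomial $R_k$ has exactly one root $\fg_k=\fg_k(\lambda)$ in $(1,2/\theta)$, and it is negative on $[1,\fg_k)$. For $g=\fg_k$ we have
\begin{equation}\label{eq}
t_0>t_1>\dots>t_{k+1}>0,\qquad h=t_1t_{k+1},\qquad
\max_{0\le i\le k}\frac{t_i}{t_{i+1}}=\frac{t_k}{t_{k+1}}=g .
\end{equation}
As $k\to\infty$, the root $\fg_k$ tends to
$$
\overline{\fg}(\lambda)=
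\begin{cases}
2/\theta,&\lambda\le\frac12,\\
1/(1-\lambda),&\lambda\ge\frac12 .
\end{cases}
$$
\end{lemma}

\begin{proof}
The first claim holds because $R_k$ is a convex quadratic with $R_k(1)=-\theta^k(2-\theta)<0$ and $R_k(2/\theta)=2/\theta-1>0$.

Let $g=\fg_k$. The $t_i$ strictly decrease by \eqref{tt}, so the relation $t_k=g\,t_{k+1}$ with $g>1$ forces $t_{k+1}>0$. Next, $h=\theta t_k-t_{k+1}=(\theta g-1)t_{k+1}=t_1t_{k+1}>0$. Hence $t_{i+1}/t_i=\theta-h/t_i$ decreases for $0\le i\le k$, which completes \eqref{eq}.

If $\theta\ge1$, then $S_k\to\infty$, and $t_k>0$ gives $2-\theta\fg_k\to0$. If $\theta<1$, then $t_1>0$ gives $\fg_k>1/\theta>1$, so $t_{k+1}=\theta^k(2-\theta\fg_k)/(\fg_k-1)\to0$. By \eqref{tt} this means that $2-\theta\fg_k\to1-\theta$, that is, $\fg_k\to1/(1-\lambda)$.
\end{proof}

\section{Results}

Let $k(\al)\in\{0,1,\dots,\infty\}$ be the supremum of those $k$ for which the block $A^kB$ appears infinitely often in $\mathfrak W(\al)$. The two statements below are Theorems 1 and 2 of \cite{MM}. We include the older case $k=0$, since it needs no extra work.

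\begin{theorem}\label{T1}
Let $\al\in\R^3$ be totally irrational, with $\frac13<\hat\omega(\al)<1$, and let $k=k(\al)$. Then
$$
\frac{\omega(\al)}{\hat\omega(\al)}\ge
\begin{cases}
\fg_k(\hat\omega(\al)),&k<\infty,\\
\overline{\fg}(\hat\omega(\al)),&k=\infty .
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{T2}
Given $\lambda\in(\frac13,1)$ and an integer $k\ge0$, one can find a totally irrational $\al\in\R^3$ whose word $\mathfrak W(\al)$ is ultimately periodic with period $A^kB$, and for which
$$
\hat\omega(\al)=\lambda,\qquad \frac{\omega(\al)}{\hat\omega(\al)}=\fg_k(\lambda).
$$
\end{theorem}

The proofs in \cite{MM} are the only earlier ones we know; our comments refer to the arXiv version of that paper. For Theorem \ref{T1} we keep its main idea, which is to carry a lower bound for the height of a hyperplane backwards through a block $A^kB$. There this is done with Schmidt's height inequality \cite{S}, a two-sided estimate for planar lattices, a $4\times4$ determinant and an induction on fractional linear functions. In Section \ref{s5} one scalar product with a primitive normal vector (such normals also appear in \cite{M}) replaces the first three tools. The affine recursion \eqref{t} replaces the fourth.

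The main saving is in Theorem \ref{T2}. In \cite{MM} it is proved for $k=1$ by a long induction that maintains seven conditions, uses a theorem of Erd\H{o}s on coprime pairs, and finds each new vector in a central projection of an angular neighbourhood. The changes for $k>1$ are then outlined. In Sections \ref{s6} and \ref{s7} we write the vectors down for all $k$ at once. We prove only an \emph{upper} bound for their remainders, by the triangle inequality, and Cramer's rule does the rest. No angles have to be controlled. Nor do we have to find all the best approximations, because the word depends only on the planes $L_\nu$.

Two ideas of this construction are borrowed from Roy \cite{R1,R2}: to change a basis of $\Z^4$ one vector at a time, and to use a volume argument to show that such a basis controls all other integer points. The recurrence has the shape of Brun's continued fraction algorithm \cite{B}. A simple recurrence in $\Z^3$ is also used in place of Roy's construction, for a different purpose, in \cite[\S6.3]{X}. None of the results of these papers is needed below.

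\section{Proof of Theorem \ref{T1}}\label{s5}

We may assume that $\omega<\infty$. We use the notation of Section \ref{par} with $\lambda=\hat\omega$ and $g=\omega/\hat\omega\ge1$. Let $k$ be any integer such that $A^kB$ appears infinitely often. We shall prove that $R_k(g)\ge0$, so that $g\ge\fg_k$ by Lemma \ref{root}. This is enough: if $k(\al)=\infty$, then every $k$ is admissible and we let $k\to\infty$.

An occurrence of $A^kB$ is given by consecutive turns
$$
\nu_{k+1}<\nu_k<\dots<\nu_1<\nu_0=l
\qquad\text{with}\qquad
G_{\nu_{k+1}}=\dots=G_{\nu_1}\ne G_l .
$$
Let $\bu$ be a primitive integer vector orthogonal to $G_{\nu_1}$. By \eqref{exit}, $\bu\cdot\bz_l=0$ and $\bu\cdot\bz_{l+1}$ is a non-zero integer. Therefore
$$
q_l\le|\bu\cdot(q_l\bz_{l+1}-q_{l+1}\bz_l)|\le|\bu|\,(q_l\xi_{l+1}+q_{l+1}\xi_l)\le2|\bu|\,q_{l+1}\xi_l .
$$
For each $\nu\in\{\nu_1,\dots,\nu_{k+1}\}$ the cross product of $\bz_{\nu-1},\bz_\nu,\bz_{\nu+1}$ is a non-zero integer multiple of $\bu$. So Lemma \ref{wedge} gives $|\bu|\ll q_{\nu+1}\xi_{\nu-1}\xi_\nu$, and we obtain
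\begin{equation}\label{key}
q_l\ll q_{l+1}\xi_l\cdot q_{\nu+1}\xi_{\nu-1}\xi_\nu,\qquad \nu=\nu_1,\dots,\nu_{k+1}.
\end{equation}

Put $y_\nu=\log q_\nu/\log q_l$, and let the occurrence of $A^kB$ move to infinity. By \eqref{exp} we have $0\le y_\nu\le g+o(1)$ for $\nu\le l+1$, and \eqref{key} gives
$$
1\le(1-\lambda)g+(1-\lambda)y_{\nu+1}-\lambda y_\nu+o(1).
$$
After division by $\lambda$ this reads
\begin{equation}\label{step}
y_\nu\le\theta y_{\nu+1}-h+o(1),\qquad \nu=\nu_1,\dots,\nu_{k+1}.
\end{equation}
Now $y_{\nu_0}=1=t_0$ and $y_{\nu_{i+1}+1}\le y_{\nu_i}$. Comparing \eqref{step} with \eqref{t}, we get $y_{\nu_i}\le t_i+o(1)$ for $0\le i\le k+1$. In particular $t_1\ge0$.

Finally take $\nu=\nu_{k+1}$ and $y=y_{\nu+1}$, so that $y\le y_{\nu_k}\le t_k+o(1)$. By \eqref{exp} and \eqref{step},
$$
y\le g\,y_\nu+o(1)\le\theta g\,y-gh+o(1).
$$
Hence $gh\le t_1y+o(1)\le t_1t_k+o(1)$. By \eqref{R} this means that $R_k(g)\ge0$. \qed

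\section{Construction for Theorem \ref{T2}}\label{s6}

From now on $\lambda$ and $k$ are fixed and $g=\fg_k(\lambda)$, so that \eqref{eq} holds. Implied constants depend only on $\lambda$ and $k$. For $j\in\Z$ put
$$
p(j)=
\begin{cases}
j-2,&\text{if } k+1\nmid j,\\
j-k-3,&\text{if } k+1\mid j .
\end{cases}
$$
Our vectors will satisfy $\bw_{j+1}=b_j\bw_j+\bw_{p(j)}$. The first case will produce the letters $A$, and the second the letters $B$.

\subsection{The sizes}

We choose sizes that give equality throughout Section \ref{s5}. Define $(x_j)_{j\in\Z}$ by
$$
x_{-i}=t_i\quad(0\le i\le k+1),\qquad x_{j-k-1}=t_{k+1}\,x_j\quad(j\in\Z).
$$
The two rules agree because $t_0=1$. By \eqref{eq} the sequence is positive and strictly increasing. The ratios $x_{j+1}/x_j$ are periodic, and their maximum is $x_1/x_0=g$. Moreover,
\begin{equation}\label{x}
x_{p(j)+1}=(1+\theta)x_j-\theta x_{j+1}.
\end{equation}
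Indeed, both sides are multiplied by $t_{k+1}$ when $j$ is replaced by $j-k-1$, so we may take $j=-i$ with $0\le i\le k$. For $i\ge1$ the claim is $t_i-t_{i+1}=\theta(t_{i-1}-t_i)$, which follows from \eqref{tt}. For $i=0$ it is $t_1t_{k+1}=h$, which is part of \eqref{eq}.

The differences $x_{j+1}-x_j$ are multiplied by $1/t_{k+1}>1$ over each period. So we can fix $X>1$ so large that the numbers $Q_j=X^{x_j}$ satisfy
\begin{equation}\label{sum}
\sum_{j\ge0}\frac{Q_j}{Q_{j+1}}\le\frac12 .
\end{equation}
Put
$$
\delta_j=Q_{j+1}^{-\lambda},\qquad b_j=\lceil Q_{j+1}/Q_j\rceil .
$$
The $\delta_j$ decrease, and $\delta_j/\delta_{j-1}\to0$ as $j\to\infty$. Multiplying \eqref{x} by $\lambda$, we get
\begin{equation}\label{bal}
Q_{j+1}\delta_j=Q_j\delta_{p(j)} .
\end{equation}

\subsection{The integer vectors}

For $j\ge0$ let $l(j)$ be the least multiple of $k+1$ that is $\ge j$, and let
$$
I_j=\{\,j-1,\ j-2,\ l(j)-k-3\,\}.
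$$
The third element lies between $j-k-3$ and $j-3$. If $k+1\nmid j$, then $l(j+1)=l(j)$. If $k+1\mid j$, then $l(j)=j$ and $l(j+1)-k-3=j-2$. In both cases
\begin{equation}\label{I}
p(j)\in I_j,\qquad I_{j+1}=(I_j\setminus\{p(j)\})\cup\{j\}.
\end{equation}

Let $\bw_0=(1,0,0,0)$, let $\bw_i$ $(i\in I_0)$ be the other three standard basis vectors of $\Z^4$, and define
\begin{equation}\label{rec}
\bw_{j+1}=b_j\bw_j+\bw_{p(j)},\qquad j\ge0 .
\end{equation}
Write $d_j=q(\bw_j)$.

\begin{lemma}\label{basis}
For every $j\ge0$ the vectors $\bw_j$ and $\bw_i$ $(i\in I_j)$ form a basis of $\Z^4$, and
$$
0<d_j<d_{j+1},\qquad d_j\asymp Q_j,\qquad d_j\prod_{i\in I_j}\delta_i\asymp1 .
$$
\end{lemma}

\begin{proof}
By \eqref{I}, passing from $j$ to $j+1$ replaces $\bw_{p(j)}$ by $\bw_{p(j)}+b_j\bw_j$ and keeps the other three vectors. This takes a basis to a basis. Since $b_j\ge2$, induction gives $0\le d_{p(j)}\le d_j<d_{j+1}$, and so
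$$
\frac{Q_{j+1}}{Q_j}\le\frac{d_{j+1}}{d_j}\le\frac{Q_{j+1}}{Q_j}\Bigl(1+\frac{2Q_j}{Q_{j+1}}\Bigr).
$$
Thus $d_j\asymp Q_j$ by \eqref{sum}. Lastly, $Q_j\prod_{i\in I_j}\delta_i$ does not depend on $j$, by \eqref{bal} and \eqref{I}.
\end{proof}

\subsection{The vector $\al$}

\begin{lemma}\label{limit}
Let $C=2/\delta_{-1}$. There is $\al\in\R^3$ such that $\xi(\bw_j)\le C\delta_j$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Fix $N\ge1$, define $\al_N$ by $\bw_N=d_N(1,\al_N)$, and for the moment compute $\xi$ with respect to $\al_N$. Put $\mu_j=\xi(\bw_j)/\delta_j$ for $j\in I_0\cup\{0,\dots,N\}$, and let $\mu$ be the largest of these numbers. We have $\mu_N=0$, and $\mu_i=1/\delta_i\le C/2$ for $i\in I_0$.

Let $0\le j<N$. By \eqref{rec} and the triangle inequality,
$$
b_j\delta_j\,\mu_j\le\delta_{p(j)}\,\mu_{p(j)}+\delta_{j+1}\,\mu_{j+1}.
$$
Here $\delta_{p(j)}\le b_j\delta_j$ by \eqref{bal}, and $\delta_{j+1}\le\delta_j$. Hence
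$$
\mu_j\le\mu_{p(j)}+\mu/b_j .
$$
We apply this along the decreasing chain $j,\ p(j),\ p(p(j)),\dots$ until it reaches $I_0$. By \eqref{sum},
$$
\mu_j\le\frac C2+\mu\sum_{n\ge0}\frac1{b_n}\le\frac C2+\frac\mu2 .
$$
So $\mu\le C/2+\mu/2$, that is, $\mu\le C$.

Thus $\al_N$ satisfies the required inequalities for $0\le j\le N$. The one with $j=0$ says that $|\al_N|\le C\delta_0$. So the sequence $(\al_N)$ has a limit point $\al$, and this point satisfies all of them.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s7}

Let $\al$ be given by Lemma \ref{limit}.

\begin{lemma}\label{cramer}
Let $j$ be large, and let $\bz\in\Z^4$ satisfy $0<q(\bz)<d_j$. Then $\xi(\bz)\gg\delta_{j-1}$. If moreover $\xi(\bz)\le C\delta_{j-1}$, then $\bz\in\langle\bw_{j-1},\bw_j\rangle_\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{basis}, $\bz=c\,\bw_j+\sum_{i\in I_j}c_i\bw_i$ with integer coefficients. Write $I_j=\{i,i',i''\}$ in any order. Cramer's rule, Lemma \ref{wedge} (with $Q=d_j$ and $\eta_4=C\delta_j$) and Lemma \ref{basis} give
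\begin{equation}\label{c}
|c_i|=|\det(\bz,\bw_{i'},\bw_{i''},\bw_j)|
\ll d_j\,(\xi(\bz)+\delta_j)\,\delta_{i'}\delta_{i''}
\ll\frac{\xi(\bz)+\delta_j}{\delta_i}.
\end{equation}
As $0<q(\bz)<d_j$, the vector $\bz$ is not an integer multiple of $\bw_j$, so $|c_i|\ge1$ for some $i\in I_j$. Then $\xi(\bz)+\delta_j\gg\delta_i\ge\delta_{j-1}$. Since $\delta_j=o(\delta_{j-1})$, the first claim follows.

If $\xi(\bz)\le C\delta_{j-1}$, then for both indices $i\in I_j\setminus\{j-1\}$ the estimate \eqref{c} gives $|c_i|\ll\delta_{j-1}/\delta_{j-2}=o(1)$. So these two integers vanish.
\end{proof}

It remains to check the three assertions of the theorem.

\medskip
\emph{Total irrationality.} Suppose that $\bu\in\Z^4$ is orthogonal to $(1,\al)$. Then $|\bu\cdot\bw_j|\le|\bu|\,\xi(\bw_j)\to0$, so the integer $\bu\cdot\bw_j$ vanishes for all large $j$. By Lemma \ref{basis} these $\bw_j$ span $\R^4$. Hence $\bu=\pmb0$.

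\medskip
\emph{The exponents.} By Lemmas \ref{limit} and \ref{cramer}, for large $j$ we have
$$
\psi(Q)\asymp\delta_{j-1}=Q_j^{-\lambda}\qquad\text{when}\quad d_{j-1}\le Q<d_j .
$$
Since $d_j\asymp Q_j=X^{x_j}$, it follows that
$$
\hat\omega(\al)=\lambda,\qquad
\omega(\al)=\lambda\limsup_{j\to\infty}\frac{x_j}{x_{j-1}}=\lambda\,\fg_k(\lambda).
$$

\medskip
\emph{The word.} For large $j$ the vector $\bw_j$ is a best approximation vector. Indeed, its remainder is at most $C\delta_j=o(\delta_{j-1})$. So it is less than $\frac12$, and by Lemma \ref{cramer} it is less than $\xi(\bz)$ for every $\bz\in\Z^4$ with $0<q(\bz)<d_j$. Any best approximation vector between $\bw_{j-1}$ and $\bw_j$ has remainder less than $\xi(\bw_{j-1})\le C\delta_{j-1}$. By Lemma \ref{cramer} it lies in the plane spanned by these two vectors. Therefore
$$
L_\nu=\langle\bw_{j-1},\bw_j\rangle_\R\qquad\text{whenever}\quad d_{j-1}\le q_\nu<d_j .
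$$

The vectors $\bw_{j-1},\bw_j,\bw_{j+1}$ are independent by Lemma \ref{basis}. So, from some point on, the turns are exactly the indices $\nu$ with $\bz_\nu=\bw_j$ for some $j$, and for such a turn $G_\nu=\langle\bw_{j-1},\bw_j,\bw_{j+1}\rangle_\R$. The turns at $\bw_{j-1}$ and $\bw_j$ thus have pattern $A$ if and only if
$$
\bw_{j+1}\in\langle\bw_{j-2},\bw_{j-1},\bw_j\rangle_\R .
$$
By \eqref{rec} and Lemma \ref{basis} this happens if and only if $p(j)=j-2$, that is, if and only if $k+1\nmid j$. Hence $\mathfrak W(\al)$ is ultimately periodic with period $A^kB$. \qed

\end{document}
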